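# Chemical Reactions in the Born–Oppenheimer Limit and a Derivation of the Eyring Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reactive collisions for the full Schrödinger operator of a polyatomic system, with point nuclei and Coulomb interactions. The reaction rate is defined by exact many-body scattering theory, at energies below ionization and three-body break-up. For a direct reaction over a non-degenerate saddle of the electronic ground state energy, we prove that the rate is given by the Eyring equation, with its quantum partition function and Wigner's tunneling factor. The relative error tends to zero with the temperature, uniformly from the classical regime down to temperatures comparable to the vibrational quanta. At fixed temperature, when only one electronic level is accessible, we prove that the quantum rate is asymptotic to the rate computed from classical trajectories. Trapped orbits, resonances and charged fragments are allowed.

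## Chapter 1. Introduction

A system of nuclei and electrons evolves according to
$$ih\,\partial_t\psi=P\psi,\tag{1.1}$$
where $h^2$ measures the ratio of the electronic mass to the nuclear masses. Since the work of Born and Oppenheimer [BoOp], one expects that for small $h$ the nuclei move in the potential $\lambda(x)$, the ground state energy of the system with the nuclei clamped at $x$.

Much of this picture has been justified. Bound states of Coulomb molecules were treated by Klein, Martinez, Seiler and Wang [KMSW], and wave packets by Hagedorn [Ha]. For smooth interactions, a reduced quantum evolution was obtained by Spohn and Teufel [SpTe], and exponentially accurate solutions (in the analytic case) by Hagedorn and Joye [HaJo]. Martinez and Sordoni [MaSo] reduced the Coulomb evolution to a smooth nuclear one to all orders in $h$, as long as the nuclei stay in a bounded region with a spectral gap. They also followed wave packets up to times of order $\ln(1/h)$. The classical limit on a given Coulomb surface is studied in [AFG]. The scattering results known to us, such as [KMW], concern two nuclei. We refer to [Je] for a survey.

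These results do not reach one of the main uses of the approximation, the computation of the rate of a reaction $A+BC\to AB+C$. The standard answer was proposed in 1935 by Eyring [Ey] and by Evans and Polanyi [EvPo]. It reads
$$k(T)\simeq\kappa\,\frac{T}{2\pi h}\,\frac{Z^\ddagger}{Z_{\rm re}}\,e^{-E^\ddagger/T}.\tag{1.2}$$
Here $T$ is the temperature, $E^\ddagger$ is the height of the saddle of $\lambda$ between reactants and products, $Z^\ddagger$ and $Z_{\rm re}$ are the partition functions of the saddle and of the reactants, and $\kappa$ is a tunneling factor going back to Wigner [Wi1].

In the chemical literature, the rate is expressed through a flux operator by Miller, Schwartz and Tromp [MST], and bounded in terms of such an operator by McLafferty and Pechukas [McPe]. Formal semiclassical evaluations can be found in [Ri, La]. Waalkens, Schubert and Wiggins [WSW] construct a quantum normal form at the saddle of a smooth Hamiltonian and compute the associated local scattering matrix. Barrier tops are analyzed rigorously in [Ra] on the line, and microlocally in [BFRZ]. To our knowledge, however, (1.2) has not been deduced from (1.1).

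There are three obstacles. First, a reaction is defined by comparing $t=-\infty$ with $t=+\infty$ at fixed $h$, and the fragments keep vibrating and rotating forever, while semiclassical errors grow with time. Second, when $T$ is of order $h$, the relevant states need an Ehrenfest time to leave the saddle. Third, the rate is then exponentially small, so that even an error $O(h^\infty)$ in the reaction probability at lower energies would destroy the result.

In this paper we prove (1.2) for direct reactions (Theorem 2.1), together with its microcanonical form (Theorem 2.2). At fixed temperature we justify the computation of rates by classical trajectories, with no assumption on the classical dynamics (Theorem 2.3).

We never approximate the wave function for infinite time. Instead, we use two observables that almost increase along the exact evolution. The first one expands at the rate of the unstable direction and carries the state out of the saddle. Spreading along an unstable manifold is a known phenomenon [DBRo, SVT]. The second one moves each fragment together with its electrons, and shows that separating fragments do not return, uniformly in $h$. It combines Hunziker's distortion [Hu], used here at large scale, with the propagation observables of many-body scattering [Gr, DeGe]. Finally, an Agmon estimate for the local density of states controls the exponentially small contributions.

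*Outline of the paper.* Chapter 2 contains the assumptions and results. Chapter 3 shows that the system consists of at most two fragments. Chapter 4 bounds the density of states and gives the flux formula. Chapter 5 contains the adiabatic estimate we need. The two observables are constructed in Chapters 6 and 7. The theorems are proved in Chapters 8 and 9. The appendix computes the quadratic model.

## Chapter 2. Assumptions and Main Results

We consider $M\ge3$ distinguishable nuclei, with charges $Z_j>0$ and masses $h^{-2}m_j$, and $N_e\ge1$ electrons of mass 1. The nuclear configuration space is
$$X=\Big\{x\in(\mathbb R^3)^M;\ \sum m_jx_j=0\Big\},\qquad |x|^2=\sum m_j|x_j|^2,\qquad n=\dim X=3M-3.$$
Gradients and volumes on $X$ refer to this metric. The electron positions $y_k$ are measured from the nuclear center of mass. We let $\mathcal H$ be the space of antisymmetric electronic wave functions with prescribed total spin and spin projection. After removal of the center of mass, the Hamiltonian on $L^2(X;\mathcal H)$ is
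$$P=-\frac{h^2}2\Delta_x+Q(x)+\frac{h^2}{2\sum m_j}\Big(\sum_kD_{y_k}\Big)^2,$$
where $D=-i\nabla$ and
$$Q(x)=-\frac12\Delta_y-\sum_{j,k}\frac{Z_j}{|y_k-x_j|}+\sum_{k<l}\frac1{|y_k-y_l|}+\sum_{i<j}\frac{Z_iZ_j}{|x_i-x_j|}.$$
We set $\lambda(x)=\inf\sigma(Q(x))$ and $p(x,\xi)=|\xi|^2/2+\lambda(x)$. We denote by $\lambda_{\rm ion}(x)$ the ground state energy with $N_e-1$ electrons of arbitrary spin.

An *arrangement* $\alpha$ is a partition of the nuclei into two non-empty fragments. Let $X_\alpha\simeq\mathbb R^3$ be the subspace of $X$ where the nuclei of each fragment coincide. We write $x=x_\alpha+x^\alpha$ with $x_\alpha\in X_\alpha$ and $x^\alpha\perp X_\alpha$. Our first assumption restricts the energy.

**(H1)** There exist $E_1\in\mathbb R$, $R_0>0$ and a set $\mathcal A$ of arrangements such that $\lambda_{\rm ion}\ge E_1$ on $X$ and
$$\{\lambda\le E_1\}\subset\bigcup_{\alpha\in\mathcal A}\{|x^\alpha|\le R_0\}.$$

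We divide $\mathcal A$ into reactants $\mathcal A_-$ and products $\mathcal A_+$.

By Dereziński's theorem [De], for each $h$ the Dollard-modified channel wave operators of $P$ exist as $t\to\pm\infty$, and their ranges span the orthogonal complement of the bound states. We show in Chapter 3 that every channel of energy below $E_1$ consists of two fragments, in some arrangement $\alpha\in\mathcal A$. Let $\Pi_\alpha^\pm$ be the projection onto the scattering states of energy below $E_1$ that are in arrangement $\alpha$ as $t\to\pm\infty$, and set
$$\Pi^\pm=\sum_{\alpha\in\mathcal A_+}\Pi^\pm_\alpha .$$
These projections commute with $P$, so they have fibers $\Pi^\pm(E)$ in a spectral representation of its absolutely continuous part. The *cumulative reaction probability* is
$$N(E)=\|\Pi^+(E)(1-\Pi^-(E))\|_{\rm HS}^2 .$$
It is the sum of the squared moduli of all the entries of the scattering matrix from reactants to products. For a fixed $E_0<E_1$, we set
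$$\mathcal R(h,T)=\frac1{2\pi h}\int_{-\infty}^{E_0}e^{-E/T}N(E)\,dE .$$
The rate constant is $k=\mathcal R/Z_{\rm re}$, where $Z_{\rm re}$ is the partition function of the reactants per unit volume [MST]. This factor is common to both sides of (1.2), so we work with $\mathcal R$.

A *reaction coordinate* is a rotation invariant, 1-Lipschitz function $s$ on $X$ such that $\pm s(x)\ge c|x|-C$ on $X_\alpha$ for $\alpha\in\mathcal A_\pm$. Here and below, $c$ and $C$ denote positive constants. We let $\mathcal G$ be the open set where $\lambda(x)<E_1$ and $\lambda(x)$ is a simple eigenvalue. The function $\lambda$ is smooth on $\mathcal G$ (see Chapter 5). The next assumption describes the transition state.

**(H2)** There is a reaction coordinate $s$ with the following properties.

- The minimum $E^\ddagger$ of $\lambda$ on $\{s=0\}$ is less than $E_1$. It is attained exactly on a finite union $\mathcal O\subset\mathcal G$ of rotation orbits of dimension $d$.
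- On $\mathcal O$ one has $\nabla\lambda=0$. The Hessian of $\lambda$ has kernel $T_x\mathcal O$, one negative eigenvalue $-\omega^2$, and positive eigenvalues $\omega_1^2,\dots,\omega_{n'}^2$, where $n'=n-d-1$.
- The function $s$ is smooth near $\mathcal O$, and on $\mathcal O$ its gradient is a unit eigenvector for $-\omega^2$.

Thus $d=2$ for a linear transition state, and $d=3$ otherwise. To simplify the notation we take the frequencies to be the same on all the orbits. Otherwise the contributions add.

We say that a solution of $\ddot x=-\nabla\lambda(x)$ *escapes in the arrangement* $\alpha$ if it stays in $\mathcal G$ for all later times, $x^\alpha(t)$ remains bounded, and $\dot x_\alpha(t)$ has a non-zero limit as $t\to+\infty$.

For $x^\ddagger\in\mathcal O$, the equilibrium $(x^\ddagger,0)$ has a one-dimensional unstable manifold. Its two branches $\gamma_\pm$ satisfy $x(t)=x^\ddagger\pm e^{\omega t}\nabla s+o(e^{\omega t})$ as $t\to-\infty$. The reaction is called *direct* if the following holds.

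**(H3)** For every $x^\ddagger\in\mathcal O$, both $\gamma_+$ and $\gamma_-$ escape.

By conservation of energy, $\gamma_\pm$ cannot meet $\{s=0\}$. Hence $\gamma_\pm$ escapes in an arrangement of $\mathcal A_\pm$.

We define $\Omega$ as the smallest non-negative number such that
$$\lambda(x)\ge E^\ddagger-\tfrac12\Omega^2s(x)^2\quad\text{on }X.\tag{2.1}$$
Clearly $\Omega\ge\omega$, and we check in Chapter 4 that $\Omega$ is finite. Finally, with $|\mathcal O|$ the $d$-dimensional volume of $\mathcal O$, we set
$$Z^\ddagger=|\mathcal O|\Big(\frac T{2\pi h^2}\Big)^{d/2}\prod_{j=1}^{n'}\frac1{2\sinh(h\omega_j/2T)},\qquad \kappa=\frac{h\omega/2T}{\sin(h\omega/2T)},$$
$$\mathcal R_{\rm Ey}(h,T)=\kappa\,\frac T{2\pi h}\,Z^\ddagger e^{-E^\ddagger/T}.$$
The factor in front of the product in $Z^\ddagger$ is the usual rotational partition function.

**Theorem 2.1.** *Assume (H1) and (H2), and fix $E_0\in(E^\ddagger,E_1)$ and $0<b_0<\pi/\Omega$.*

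*1) If (H3) holds, then*
$$\mathcal R(h,T)=(1+o(1))\,\mathcal R_{\rm Ey}(h,T)\qquad(T\to0),$$
*uniformly with respect to $h\in(0,b_0T]$.*

*2) Without (H3), one has $\mathcal R\le C\,\mathcal R_{\rm Ey}$ for small $T$ and $h\le b_0T$. Moreover, $\limsup\mathcal R/\mathcal R_{\rm Ey}\le1$ as $T\to0$ and $h/T\to0$.*

The last assertion is Wigner's principle that transition state theory bounds the rate from above [Wi2], here for the exact quantum rate. For the next statement, set
$$\mathcal T(\epsilon)=\frac1{1+e^{-2\pi\epsilon/\omega}},\qquad e_\nu=\sum_j\omega_j\big(\nu_j+\tfrac12\big)\quad(\nu\in\mathbb Z_+^{n'}).$$

**Theorem 2.2.** *Assume (H1)–(H3). Then, as $h\to0$,*
$$h^{d/2}N(E^\ddagger+h\epsilon)\longrightarrow\frac{|\mathcal O|}{(2\pi)^d}\sum_\nu\int_{\mathbb R^d}\mathcal T\big(\epsilon-e_\nu-|\eta|^2/2\big)\,d\eta$$
*in the sense of vague convergence of measures in the variable $\epsilon\in\mathbb R$.*

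At fixed temperature we replace (H2) and (H3) by the assumption that a single electronic level is accessible.

**(H4)** For every $x$, $Q(x)$ has at most one eigenvalue below $E_1$, counted with multiplicity.

Throughout, $\chi_0$ is a smooth non-decreasing function, equal to 0 on $(-\infty,-1]$ and to 1 on $[1,\infty)$.

**Theorem 2.3.** *Assume (H1) and (H4). Let $s$ be a smooth reaction coordinate with bounded derivatives of positive order, and let $\chi=\chi_0(s)$. Let $\mathcal P$ be the set of points $(x,\xi)$ whose trajectory escapes in a product arrangement. Then, for all $E_0<E_1$ and $T>0$,*
$$\lim_{h\to0}(2\pi h)^n\,\mathcal R(h,T)=\int_{\mathcal P\cap\{p\le E_0\}}e^{-p(x,\xi)/T}\,\xi\cdot\nabla\chi(x)\,dx\,d\xi .$$

Such an $s$ always exists. The right-hand side is the classical reactive flux, including all recrossings of the dividing surface [Kec].

**Remark 2.4.** The assumptions involve only the clamped-nuclei operators. They are modeled on direct exchange reactions such as $\mathrm D+\mathrm H_2\to\mathrm{DH}+\mathrm H$, but we do not verify them for a particular molecule. Modulo rotations, (H3) concerns finitely many trajectories. Away from these trajectories, Theorem 2.1 allows wells, trapped orbits and electronic crossings, and the gap may close at infinity.

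**Remark 2.5.** The factor $\kappa$ blows up at $T=h\omega/2\pi$, so some lower bound on $T/h$ is necessary. We do not treat the range $h\omega/2\pi<T\le h\Omega/\pi$, and we obtain no rate of convergence.

## Chapter 3. Confinement of the Fragments

We set
$$\mathfrak d(x,y)=\min_{\alpha\in\mathcal A}|x^\alpha|+\max_k\min_j|y_k-x_j| .$$
This is a Lipschitz function, symmetric in the electrons.

**Lemma 3.1.** *For every $E<E_1$ there are $c,C,R>0$ such that, for all $x$,*
$$Q(x)-E\ge c(1-\Delta_y)-C\,\mathbf 1_{\{\mathfrak d\le R\}}.\tag{3.1}$$
*The spectrum of $Q(x)$ below $E$ consists of eigenvalues, whose number is bounded uniformly in $x$.*

*Proof –* Let $E<E'<E_1$. We first show that $Q(x)\ge E'-C\mathbf 1_{\{\mathfrak d\le R\}}$. This is clear from (H1) if $\min_\alpha|x^\alpha|>R_0$.

Otherwise, take a partition of unity $\sum_{k=0}^{N_e}j_k(y)^2=1$ with $|\nabla j_k|\le C/L$. We choose it so that on the support of $j_0$ every electron is within $2L$ of a nucleus, while for $k\ge1$ the function $j_k$ is symmetric in the other electrons and supported where the $k$-th one is at distance at least $L$ from all nuclei. For $k\ge1$ we have $j_kQj_k\ge(\lambda_{\rm ion}-C/L)j_k^2$. The IMS formula gives the claim for $L$ large.

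A convex combination with $Q\ge\frac14(1-\Delta_y)-C$ gives (3.1). The set $\{y;\ \mathfrak d\le R\}$ has uniformly bounded volume, so the last assertion follows from the Cwikel–Lieb–Rozenblum bound. ∎

Let $V_{\rm abs}$ be the sum of the inverse distances of all pairs of particles. We introduce the energy density
$$|\psi|_1^2=|h\nabla_x\psi|^2+|\nabla_y\psi|^2+(1+V_{\rm abs})|\psi|^2 .$$
By Hardy's inequality in $y$ and the positivity of the nuclear repulsion, $\int|\psi|_1^2\le C\langle\psi,(P+C)\psi\rangle$ uniformly for $h\le1$.

**Lemma 3.2.** *Let $E_0<E_1$. For $h\le1$ and $\psi\in{\rm Ran}\,\mathbf 1(P\le E_0)$,*
$$\int(1+\mathfrak d)^4|\psi|_1^2\le C\|\psi\|^2 .$$
*The same holds for $Q(x)$, uniformly in $x$, with integration in $y$ only and without the term $h\nabla_x\psi$.*

*Proof –* By Lemma 3.1, $P\ge E_0+3\delta-C\mathbf 1_{\{\mathfrak d\le R\}}$ for some $\delta>0$. Since $P\ge-C$, it suffices to treat the range of $G=\mathbf 1(|P-E|\le\delta)$ for $E\le E_0$.

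Let $\rho=(1+\eta\min(\mathfrak d,L))^2$, so that $|\nabla\rho|\le C\eta\rho$. Since $G$ commutes with $P$, we have $\|\rho(P-E)G\|\le\delta\|\rho G\|$. For normalized $\psi=G\psi$, the IMS formula gives
$$\langle\rho\psi,(P-E)\rho\psi\rangle\le(\delta+C\eta^2)\|\rho G\|^2 .$$
The left-hand side is at least $3\delta\|\rho\psi\|^2-C$. Fixing $\eta$ small and taking the supremum over $\psi$, we get $\|\rho G\|\le C$ uniformly in $L$. The same inequality then bounds $\int|\rho\psi|_1^2$, and we let $L\to\infty$. The proof for $Q(x)$ is identical. ∎

In a scattering channel, the clusters remain bound and their mutual distances tend to infinity. By Lemma 3.2, $\mathfrak d$ remains bounded in probability at energies below $E_1$. Hence there are exactly two clusters, both containing nuclei, in an arrangement of $\mathcal A$.

Suppose now that $\chi(x)$ is bounded and tends to a constant $\chi(\alpha)$ when $|x|\to\infty$ with $x^\alpha$ bounded. Then, for every scattering state $\psi$ of energy below $E_1$,
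$$\lim_{t\to\pm\infty}e^{itP/h}\chi\,e^{-itP/h}\psi=\sum_{\alpha\in\mathcal A}\chi(\alpha)\,\Pi_\alpha^\pm\psi.\tag{3.2}$$

Distinct spaces $X_\alpha$ meet only at 0. We fix smooth rotation invariant functions $0\le\chi_\alpha\le1$ with disjoint supports, which for $|x|\ge1$ are homogeneous of degree 0 and equal to 1 in a conic neighborhood of $X_\alpha$. A small multiple of $\langle x\rangle(\sum_{\mathcal A_+}\chi_\alpha-\sum_{\mathcal A_-}\chi_\alpha)$ is a reaction coordinate as in Theorem 2.3.

## Chapter 4. Density of States and the Flux Formula

By (H1), every reaction coordinate satisfies
$$|x|\le C(1+|s(x)|)\quad\text{on }\{\lambda\le E_1\}.\tag{4.1}$$

Assume (H2), and set $r(x)=\min(1,{\rm dist}(x,\mathcal O))$. Then $\lambda-E^\ddagger\ge cr^2-Cs^2$ on $X$. Near $\mathcal O$ this is Taylor's formula. Away from $\mathcal O$, (4.1) and compactness give $\lambda\ge E^\ddagger+c$ where $|s|\le c$, and $\lambda$ is bounded below everywhere. Thus $\Omega<\infty$. Taking a convex combination with (2.1), for every $\Omega'>\Omega$ we find $c>0$ such that
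$$\lambda-E^\ddagger\ge cr^2-\tfrac12\Omega'^2s^2.\tag{4.2}$$

We fix $x^\ddagger\in\mathcal O$ and use the thermal scaling
$$\hbar=\frac hT\le b_0,\qquad K=\frac{P-E^\ddagger}T,\qquad q=\frac{x-x^\ddagger}{\sqrt T},\qquad\mathcal Z=\hbar^{-n}T^{-d/2}.$$
For an operator $G$ and an orthonormal basis $(\phi_k)$, put $\psi_k=G\phi_k$ and
$$\mathfrak e_G(x)=\sum_k\Big[\|\hbar D_q\psi_k(x)\|^2+\Big(1+\frac{r^2}T\Big)\|\psi_k(x)\|^2+\frac1T\big\langle\psi_k(x),(Q-\lambda)\psi_k(x)\big\rangle\Big],$$
with norms and scalar products in $\mathcal H$. This density does not depend on the basis. We write $\epsilon_\pm=\max(\pm\epsilon,0)$.

**Proposition 4.1.** *There is $\delta_0>0$ with the following property. Let $T$ be small, $\hbar\le b_0$, and $E=E^\ddagger+T\epsilon\le E_0+T$. If $g$ is continuous, supported in $(-\infty,\epsilon]$, and $|g|\le1$, then*
$$\int_{|s|\le2\sqrt T}\mathfrak e_{g(K)}\,dx\le C\mathcal Z\,(1+\epsilon_+)^{n+2}\,e^{-(1+\delta_0)\epsilon_-}.$$

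*Proof –* The operator $P_L=P+L^{-1}(|x|^2+|y|^2)$ has compact resolvent and tends to $P$ in the strong resolvent sense as $L\to\infty$. By weak lower semicontinuity in $H^1$ and Fatou's lemma, it suffices to prove the bound for $G=\mathbf 1(P_L\le E)$, uniformly in $L$.

Let $(\psi_k)$ be an orthonormal basis of eigenfunctions in the finite-dimensional range of $G$. For every bounded Lipschitz function $\rho(x)$, the Agmon identity and $P\le P_L$ give
$$\sum_k\langle\rho\psi_k,(P-E)\rho\psi_k\rangle\le\frac{h^2}2\sum_k\big\||\nabla\rho|\psi_k\big\|^2.\tag{4.3}$$

*Step 1: a polynomial bound.* Set $\mathsf n(\sigma)=\|\mathbf 1_{\{|s|\le\sigma\sqrt T\}}G\|_{\rm HS}^2$. We claim that
$$\mathsf n(\sigma)\le C\mathcal Z\sigma^{2n+2}\qquad\text{for }\sigma\ge\langle\epsilon\rangle^{1/2}.\tag{4.4}$$

We use the Lieb–Thirring inequality for operator-valued potentials [HLW]. It states that if $\mathcal V(x)\ge0$ is a measurable family of compact operators, then
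$${\rm Tr}\big(-\tfrac{h^2}2\Delta_x-\mathcal V\big)_-\le C_nh^{-n}\int{\rm tr}\,\mathcal V(x)^{1+n/2}\,dx .$$
Take $\rho=\min\big(1,(2-|s|/(\sigma\sqrt T))_+\big)$, and let $\mathcal V=(Q-E-T)_-$ on the support of $\rho$ and $\mathcal V=0$ elsewhere. Since $0\le\rho G\rho\le1$, Lemma 3.1 yields
$$\sum_k\langle\rho\psi_k,(P-E-T)\rho\psi_k\rangle\ge-Ch^{-n}\int_{|s|\le2\sigma\sqrt T}(E+T-\lambda)_+^{1+n/2}\,dx .$$

By (4.2), on the support of the integrand both $E+T-\lambda$ and $r^2$ are at most $CT\sigma^2$. With (4.1), this support has volume at most $CT^{(n-d)/2}\sigma^n$. The right-hand side is therefore at least $-CT\mathcal Z\sigma^{2n+2}$. Comparing with (4.3), we obtain
$$\mathsf n(\sigma)\le C\mathcal Z\sigma^{2n+2}+C\sigma^{-2}\,\mathsf n(2\sigma).$$
After $k$ iterations, the coefficient of $\mathsf n(2^k\sigma)$ is at most $C^k2^{-k(k-1)}$. Since $\mathsf n\le{\rm rank}\,G<\infty$, this proves (4.4).

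*Step 2: the exponential factor.* Choose $\Omega'$ with $\Omega<\Omega'<\pi/b_0$, and put $F(\sigma)=-2\epsilon-2-\Omega'^2\sigma^2$. Let $\sigma_0\ge0$ solve $F(\sigma_0)=1$ if $F(0)>1$, and let $\sigma_0=0$ otherwise. Define
$$\Theta'=-\max(F,1)^{1/2},\qquad\Theta(\sigma_0)=0,\qquad\rho=e^{\Theta(\sigma)/b_0},\qquad\sigma=|s|/\sqrt T .$$
Then $h^2|\nabla\rho|^2\le T\Theta'^2\rho^2$. The quantity $-\epsilon-\frac12\Omega'^2\sigma^2-\frac12\Theta'^2$ equals 1 for $\sigma<\sigma_0$, and it is at least $1-C(\langle\epsilon\rangle+\sigma^2)$ for $\sigma\ge\sigma_0$. Hence (4.2)–(4.4) give
$$\int\mathfrak e_{\rho G}\,dx\le C\int_{[\sigma_0,\infty)}(\langle\epsilon\rangle+\sigma^2)\,e^{-2(\sigma-\sigma_0)/b_0}\,d\mathsf n(\sigma)\le C\mathcal Z\langle\epsilon\rangle^{n+2}.$$

Computing the area of a quarter of an ellipse, we find $2\Theta(0)\ge\pi\epsilon_-/\Omega'-C$. Moreover $|\Theta'|\le C\langle\epsilon_-\rangle^{1/2}$. So, for $\sigma\le2$,
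$$\rho^2\ge\exp\Big(\frac{\pi\epsilon_-}{\Omega'b_0}-C\langle\epsilon_-\rangle^{1/2}\Big),\qquad\rho^2\mathfrak e_G\le C\langle\epsilon_-\rangle\,\mathfrak e_{\rho G}.$$
The result follows with any $\delta_0$ such that $1<1+\delta_0<\pi/(\Omega'b_0)$. ∎

If $T$ is a small fixed constant, the integral in Step 1 is bounded by $C\sigma^n$ by (4.1) alone. The same iteration, followed by (4.3), then shows the following under (H1) only. For every reaction coordinate, every $E<E_1$ and every $L>0$, the projection $G=\mathbf 1(P\le E)$ satisfies
$$\|\mathbf 1_{\{|s|\le L\}}G\|_{\rm HS}^2+\|\mathbf 1_{\{|s|\le L\}}hD_xG\|^2_{\rm HS}\le Ch^{-n}.\tag{4.5}$$

We can now justify the formula of [MST].

**Proposition 4.2.** *Let $\chi=\chi_0(s/L)$ with $L>0$, and let $g$ be real, continuous and compactly supported in $(-\infty,E_1)$. Then*
$$\int g(E)^2N(E)\,dE=2\pi h\,{\rm Re}\,{\rm Tr}\big(\Pi^+g(P)\,\nabla\chi\cdot hD_x\,g(P)\big).\tag{4.6}$$

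*Proof –* The operator $B=g(P)\frac ih[P,\chi]g(P)$ is the real part of $g(P)\nabla\chi\cdot hD_x\,g(P)$. It is of trace class by (4.5). Write $B=\sum b_k|\phi_k\rangle\langle\phi_k|$ with $\sum|b_k|<\infty$. Define $B(E)=\sum b_k|\phi_k(E)\rangle\langle\phi_k(E)|$, using the fibers of the absolutely continuous parts. Then $\int\|B(E)\|_{\rm tr}\,dE<\infty$.

For a scattering state $\psi$ with bounded fibers, (3.2) and Plancherel's theorem give
$$\langle\psi,g(P)^2(\Pi^+-\Pi^-)\psi\rangle=\int_{\mathbb R}\langle e^{-itP/h}\psi,Be^{-itP/h}\psi\rangle\,dt=2\pi h\int\langle\psi(E),B(E)\psi(E)\rangle\,dE .$$
Thus $g(E)^2(\Pi^+(E)-\Pi^-(E))=2\pi hB(E)$ almost everywhere. Since $N(E)={\rm tr}\,[\Pi^+(\Pi^+-\Pi^-)\Pi^+](E)$, the formula follows by integration. ∎

## Chapter 5. Adiabatic Observables

We write ${\rm Op}_h$ for the Weyl quantization, and refer to [Zw] for the symbolic calculus, the sharp Gårding inequality and semiclassical measures.

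Let $B\Subset\mathcal G$ be a small ball. Hunziker's distortion ([Hu], [KMSW], [MaSo, Chapter 12]) provides unitary operators $\mathcal U(x)$, induced by diffeomorphisms of $\mathbb R^3$ acting on each electron, with two properties:

- $\mathcal UQ\,\mathcal U^{-1}\in C^\infty(B;\mathcal L(H^2,L^2))$;
- $\mathcal U\nabla_x\,\mathcal U^{-1}-\nabla_x$ is a first order differential operator in $y$, with coefficients bounded together with their derivatives.

Hence $\lambda$ is smooth, and there is a real normalized ground state $u(x)$ with $\mathcal Uu\in C^\infty(B;H^2)$. Then $\mathcal U\nabla u\in C^\infty(B;H^1)$ and $\nabla u\perp u$. So $u_1=(Q-\lambda)^{-1}\nabla u$ also satisfies $\mathcal Uu_1\in C^\infty(B;H^2)$. Undoing the distortion, the $x$-derivatives of order $k\le2$ of $u$ and $u_1$ are continuous with values in $H^{2-k}$.

Let $\hat p=-\frac{h^2}2\Delta+\tilde\lambda$, where $\tilde\lambda\in C_b^\infty(X)$ equals $\lambda$ on $B$. For $\phi$ supported in a fixed compact subset of $B$,
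$$P(u\phi)=u\,\hat p\phi-h^2\nabla u\cdot\nabla\phi+O(h^2\|\phi\|).\tag{5.1}$$
Fix $\beta\in C_0^\infty(B;[0,1])$, equal to 1 on a smaller open ball $B'$, and set
$$J_0\phi=u\beta\phi,\qquad J\phi=u\beta\phi+h^2u_1\cdot\nabla(\beta\phi).$$

**Lemma 5.1.** *For $a\in C_0^\infty(T^*B')$, one has in operator norm*
$$J\,{\rm Op}_h(a)J^*=J_0{\rm Op}_h(a)J_0^*+O(h),$$
$$\tfrac ih[P,J\,{\rm Op}_h(a)J^*]=J_0\,\tfrac ih[\hat p,{\rm Op}_h(a)]\,J_0^*+O(h).$$
*The errors are $O(h^{1-n})$ in trace norm. If $z^\ddagger\in T^*B'$ is a critical point of $p$, the norm estimates also hold uniformly for the symbols $a((z-z^\ddagger)/\ell)$, where $a\in C_0^\infty$ is fixed, $c\sqrt h\le\ell\le\ell_0$, and $\ell_0$ is small.*

*Proof –* As in (5.1),
$$P(h^2u_1\cdot\nabla\phi)=h^2\nabla u\cdot\nabla\phi+h^2u_1\cdot\nabla\hat p\phi+O(h^2\|\phi\|_{H_h^2}),$$
where $H^k_h$ denotes the semiclassical Sobolev space. Adding the two identities, we get
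$$\|(PJ-J\hat p)\phi\|\le Ch^2\|\phi\|_{H_h^2}+C\|[\hat p,\beta]\phi\|_{H^1_h}.$$

The operators ${\rm Op}_h(a)$ and $\frac ih[\hat p,{\rm Op}_h(a)]$ are uniformly bounded between any two spaces $H^k_h$. For fixed $a$, they are $O(h^{-n})$ in trace norm. Also, $[\hat p,\beta]{\rm Op}_h(a)=O(h^\infty)$ because the supports are separated. These norm bounds persist for the rescaled symbols, as one sees by the dilation $x-x^\ddagger\mapsto(x-x^\ddagger)/\ell$, which replaces $h$ by the bounded parameter $h/\ell^2$. Since $J-J_0=O(h)$ from $H_h^1$ to $L^2$, the lemma follows. ∎

Given a normalized family $\psi_h$, we may extract a sequence along which the scalar functions $\langle u(x),\psi_h(x)\rangle$ have semiclassical measures on every such ball. These do not depend on the sign of $u$. They define a measure $\mu$ on $T^*\mathcal G$, which we call the *band measure*. It is dominated by the semiclassical measure of $\psi_h$ for scalar observables.

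Let $\Phi_t$ be the Hamilton flow of $p$. By Lemma 5.1, the band measures $\mu_t$ of $e^{-itP/h}\psi_h$ exist along a common subsequence and satisfy $\frac d{dt}\mu_t(a)=\mu_t(\{p,a\})$. Therefore
$$\mu_t(\Phi_t\Gamma)=\mu_0(\Gamma)\tag{5.2}$$
for every compact set $\Gamma$ whose trajectories stay in $T^*\mathcal G$ up to time $t$.

## Chapter 6. Separation of the Fragments for Infinite Time

**Proposition 6.1.** *Assume (H1) and let $E_0<E_1$. Let $\Gamma\subset T^*\mathcal G$ be a compact arc of a trajectory that escapes in the arrangement $\alpha\in\mathcal A$. Let $\psi_h\in{\rm Ran}\,\mathbf 1(P\le E_0)$ be normalized, with band measure $\mu$. If $\mu(\Gamma)\ge1-\delta$, then*
$$\liminf_{h\to0}\|\Pi_\alpha^+\psi_h\|\ge1-2\sqrt\delta .$$

We first construct the observable. Write $\alpha=\{C',C''\}$ and $v=\lim\dot x_\alpha$. Let $e\in\mathbb R^3$ be the unit vector in the direction of $v_j$, $j\in C'$, and set
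$$\mathfrak p(\xi)=\sum_{j\in C'}m_j\,e\cdot\xi_j,\qquad 2c_0=\mathfrak p(v)>0 .$$

It is convenient to restore the center of mass $z_0$ of the whole system. Denote by $z_i\in\mathbb R^3$, $i\ge1$, the positions of all the particles, and put $m_i=h^2$ for the electrons. With $V$ the total Coulomb potential, the operator
$$H=-\sum_i\frac{h^2}{2m_i}\Delta_{z_i}+V$$
is the sum of $P$ and the kinetic energy of $z_0$. In this chapter, $|\Psi|_1^2$ also includes the term $|h\nabla_{z_0}\Psi|^2$. We fix a normalized function $\phi(z_0)$, independent of $h$, with $\hat\phi\in C_0^\infty$.

Let $w$ be smooth and non-decreasing, equal to 1 on $(-\infty,-1]$ and to 3 on $[1,\infty)$. Let $W$ be its primitive vanishing at 0. With $w_i=w(e\cdot z_i)$ and $D_i=e\cdot D_{z_i}$, define
$$S=\sum_im_iW(e\cdot z_i),\qquad A=\frac ih[H,S]=\frac h2\sum_i(w_iD_i+D_iw_i).$$

The group $e^{ikA}$ moves every particle along the field $w(e\cdot z)e$ during the time $hk$. Each particle is displaced by at most $3h|k|$. The flow $\varkappa$ of $w$ on $\mathbb R$ satisfies $\varkappa'=(w\circ\varkappa)/w$. Since $1\le w\le3$, the functions $\varkappa'$, $1/\varkappa'$ and $\varkappa''$ are bounded uniformly in time. Hence
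$$|e^{ikA}\Psi|_1\le C\,|\Psi|_1\circ(\text{flow at time }hk),\tag{6.1}$$
uniformly in $k$ and $h$.

Finally, choose $\theta\in C_0^\infty((2c_0,\infty);[0,1])$ equal to 1 near $4c_0$. Choose $f$ smooth and non-decreasing, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$, such that $f_1=(ff')^{1/2}$ is smooth.

**Lemma 6.2.** *There is $C$ such that, for all large $R$, all small $h$, and all normalized $\psi\in{\rm Ran}\,\mathbf 1(P\le E_0)$,*
$$\|\Pi_\alpha^+\psi\|^2\ge\|\theta(A)f(S/R)\chi_\alpha(\phi\otimes\psi)\|^2-C/R .$$

*Proof –* Set $\Psi_t=e^{-itH/h}(\phi\otimes\psi)$, $\ell=R+c_0t$, $\vartheta=\theta^2$, and
$$\Xi_t=f(S/\ell)\chi_\alpha\Psi_t,\qquad\mathsf m(t)=\langle\Xi_t,\vartheta(A)\Xi_t\rangle .$$
We show that $\mathsf m'\ge-C\ell^{-2}$ for $t\ge0$.

*Step 1: the exceptional set.* Let $\mathcal B=\{\mathfrak d+|z_0|\ge\delta_1\ell\}$, with $\delta_1>0$ small and fixed. The center of mass moves with speed $O(h)$, and its wave function decays rapidly for $|z_0|\ge Cht$. With Lemma 3.2, this gives
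$$\int_{\mathcal B}|\Psi_t|_1^2\le C\ell^{-4}.\tag{6.2}$$

Outside $\mathcal B$, the particles form two groups of diameter $O(\delta_1\ell)$, each containing a nucleus. Let $m',m''$ be their masses, and $t',t''$ the components along $e$ of their centers of mass. Then $m't'+m''t''=O(\delta_1\ell)$. Since $W(t)=2t+|t|+O(1)$, the condition $S\ge\ell$ implies
$$m'|t'|+m''|t''|\ge\ell-O(\delta_1\ell+1).$$
So $t'$ and $t''$ have opposite signs and moduli at least $c\ell$, with $c$ independent of $\delta_1$. In particular $|x|\ge c\ell$. Also, $\mathfrak d\ge c|x|$ on the part of ${\rm supp}\,\nabla\chi_\alpha$ where $|x|\ge1$. For $\delta_1$ small and $R$ large, we conclude that
$$\min_i|e\cdot z_i|>2\delta_1\ell\quad\text{and}\quad x\notin{\rm supp}\,\nabla\chi_\alpha\qquad\text{on }\{S\ge\ell\}\setminus\mathcal B.\tag{6.3}$$

Write $\mathcal D=\partial_t+\frac ih[H,\cdot\,]$, and abbreviate $f(S/\ell)$ to $f$. All the factors preserve $H^1$, so
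$$\mathsf m'=\langle\Xi,\mathcal D\vartheta(A)\,\Xi\rangle+2{\rm Re}\langle\vartheta(A)\Xi,(\mathcal Df)\chi_\alpha\Psi\rangle+2{\rm Re}\langle\vartheta(A)\Xi,f(\mathcal D\chi_\alpha)\Psi\rangle.\tag{6.4}$$
The last term is $O(\ell^{-2})$ by (6.2) and (6.3).

*Step 2: the force.* We have
$$\mathcal DA=\sum_i\frac{h^2}{m_i}\Big(D_iw_i'D_i-\frac14w_i'''\Big)-\sum_iw_i\,e\cdot\nabla_{z_i}V .$$
Here $h^2/m_i\le C$, and the last sum is bounded by $C\sum_{i<j}|w_i-w_j|\,|z_i-z_j|^{-2}\le CV_{\rm abs}$.

Let $\mathcal S_\ell=\{\min_i|e\cdot z_i|\le\delta_1\ell\}$. Outside $\mathcal S_\ell$ the first sum vanishes, and each pair satisfies either $w_i=w_j$ or $|z_i-z_j|\ge2\delta_1\ell$. Therefore
$$|\langle\Psi,(\mathcal DA)\Psi'\rangle|\le C\int_{\mathcal S_\ell}|\Psi|_1|\Psi'|_1+C\ell^{-2}\|\Psi\|\|\Psi'\|.\tag{6.5}$$

We write $\vartheta(A)$ as a Fourier integral and use
$$\mathcal De^{ikA}=i\int_0^ke^{ik'A}(\mathcal DA)e^{i(k-k')A}\,dk'.$$
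Note that $|\Xi|_1\le C\mathbf 1_{\{S\ge\ell\}}|\Psi_t|_1$. If $3h|k|\le\delta_1\ell$, then (6.1)–(6.3) and (6.5) give
$$|\langle\Xi,\mathcal De^{ikA}\,\Xi\rangle|\le C|k|\Big(\int_{\mathcal S_{2\ell}}|\Xi|_1^2+\ell^{-2}\Big)\le C|k|\ell^{-2}.$$
For the other values of $k$ we use the bound $C|k|$ and the rapid decay of $\hat\vartheta$. Thus the first term of (6.4) is $O(\ell^{-2})$.

*Step 3: positivity.* The commutator $[A,S]=-ih\sum m_iw_i^2$ is $O(h)$. So a function of $A$ in $C_0^\infty$ commutes with a Lipschitz function of $S/\ell$ up to $O(h/\ell)$. Moreover,
$$\mathcal Df=\ell^{-1}(A-c_0S/\ell)f'+O(h\ell^{-2}).$$
Up to $O(h/\ell)$, the operator $f\vartheta(A)(A-c_0S/\ell)f'$ equals
$$f_1\,\vartheta(A)(A-2c_0)\,f_1+c_0\,\theta(A)\,(2-S/\ell)f_1^2\,\theta(A),$$
and this operator is non-negative. Hence the second term of (6.4) is at least $-Ch\ell^{-2}$.

*Step 4: the limit $t\to\infty$.* By integration,
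$$\|\Xi_t\|^2\ge\mathsf m(t)\ge\mathsf m(0)-C/R\qquad(t\ge0).$$
The component of $\psi$ in the pure point subspace contributes $o(1)$ to $\Xi_t$ as $t\to\infty$. Indeed, its internal variables stay bounded in probability, and $z_0$ moves with speed $O(h)$. By (3.2), the contribution of the scattering component has norm at most $\|\Pi_\alpha^+\psi\|+o(1)$. ∎

*Proof of Proposition 6.1 –* Fix $R$ large, and pass to a subsequence realizing the lower limit. The projection $\Pi_\alpha^+$ commutes with the evolution. By (5.2), we may therefore move $\Gamma$ forward by any fixed time. So we may assume that, in a neighborhood of $\Gamma$,
$$\chi_\alpha=1,\qquad e\cdot x_j>C_1R\ \ (j\in C'),\qquad e\cdot x_j<-C_1R\ \ (j\in C''),\qquad|\mathfrak p(\xi)-2c_0|<1/R,$$
where $C_1$ is a large constant.

Take $a\in C_0^\infty$ supported in this neighborhood, with $0\le a\le1$ and $a=1$ on $\Gamma$. The semiclassical measure of $\psi_h$ dominates $\mu$, so
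$$\limsup\|\psi_h-{\rm Op}_h(a)\psi_h\|^2\le\delta .$$
Let $\Psi'$ be $\phi\otimes{\rm Op}_h(a)\psi_h$, multiplied by a smooth cutoff that restricts the center of mass of the nuclei to the ball of radius $R$ and equals 1 on half of that ball. By Lemma 3.2, $\|\langle y\rangle{\rm Op}_h(a)\psi_h\|$ and $\|\nabla_y{\rm Op}_h(a)\psi_h\|$ are bounded as $h\to0$. In particular, the two centers of mass differ by $o(1)$ in probability, and
$$\|\phi\otimes\psi_h-\Psi'\|\le\sqrt\delta+C/R+o(1).$$

The electrons contribute $O(h^2)$ to $S\Psi'$ and $O(h)$ to $A\Psi'$. For the nuclei, up to $O(h^\infty)$, we have $w_j=3$ on $C'$ and $w_j=1$ on $C''$, and their total momentum is $O(h)$. Hence
$$f(S/R)\chi_\alpha\Psi'=\Psi'+o(1),\qquad A\Psi'=2\mathfrak p(hD_x)\Psi'+O(h).$$
Thus $\|(A-4c_0)\Psi'\|\le2/R+o(1)$, and so $\|(1-\theta(A))\Psi'\|\le C/R+o(1)$. It follows that
$$\|\theta(A)f(S/R)\chi_\alpha(\phi\otimes\psi_h)\|\ge1-2\sqrt\delta-C/R-o(1).$$
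We apply Lemma 6.2, let $h\to0$, and then let $R\to\infty$. ∎

## Chapter 7. Propagation of Wave Packets from the Saddle

In this chapter and the next, we consider a sequence along which
$$T\to0,\qquad\hbar=h/T\to b\in[0,b_0].$$

We take the ball $B$ of Chapter 5 centered at $x^\ddagger$. We extend $u$ from $B'$ to a normalized $C^1$ function on $X$ with bounded gradient, and define the isometry
$$I\varphi(x)=T^{-n/4}\varphi(q)\,u(x).$$
We use orthonormal coordinates $q=(q_1,q_{\rm vib},q_\parallel)$, where $q_1$ is along $\nabla s(x^\ddagger)$ and $q_\parallel$ is tangent to $\mathcal O$. For $\zeta=(q,\eta)$, put
$$p_0(\zeta)=\tfrac12|\eta|^2+\tfrac12\langle\lambda''(x^\ddagger)q,q\rangle,\qquad U(\zeta)=\eta_1+\omega q_1 .$$
Let $\varphi_\zeta$ be the normalized Gaussian coherent state centered at $\zeta$, with semiclassical parameter $\hbar$. When $b>0$, we also set
$$K_0={\rm Op}_b(p_0),\qquad\hat U={\rm Op}_b(U),\qquad\Pi_{\rm mod}=\mathbf 1(\hat U>0).$$

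Suppose $b>0$. By (5.1) and Taylor's formula, $KI\varphi-IK_0\varphi\to0$ for $\varphi\in C_0^\infty$, which is a core for $K_0$. The usual argument for strong resolvent convergence gives
$$g(K)I\varphi-Ig(K_0)\varphi\to0\tag{7.1}$$
for all $\varphi\in L^2$ and all bounded continuous $g$. If $b=0$, the same computation on a truncated Gaussian gives
$$g(K)I\varphi_\zeta-g(p_0(\zeta))I\varphi_\zeta\to0.\tag{7.2}$$

The next result says that the quadratic model also predicts the arrangement at $t=+\infty$.

**Proposition 7.1.** *Assume (H1)–(H3).*

*1) If $b>0$, then $\Pi^+I\varphi-I\,\Pi_{\rm mod}\varphi\to0$ for all $\varphi\in L^2(\mathbb R^n)$.*

*2) If $b=0$ and $U(\zeta)\ne0$, then $\Pi^+I\varphi_\zeta-\mathbf 1_{\{U(\zeta)>0\}}I\varphi_\zeta\to0$.*

*Proof –* In case 1, let $\varphi=\Pi_{\rm mod}\varphi$ be normalized. In case 2, let $\varphi=\varphi_\zeta$ with $U(\zeta)>0$. We prove that $\|\Pi^+_\alpha I\varphi\|\to1$, where $\alpha$ is the arrangement in which $\gamma_+$ escapes. The same argument applies to $-U$ and $\gamma_-$, and the proposition then follows by linearity.

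*Step 1: an almost increasing observable.* Let $\mathcal L$ be the linear Hamilton field of $p_0$. It satisfies $\dot U=\omega U$. The other coordinates $\zeta'$, namely $\eta_1-\omega q_1$ and the vibrational and tangential variables, evolve separately, with eigenvalues of non-positive real part. So there is a positive definite quadratic form $\mathsf q(\zeta')$ that is non-increasing along the flow of $\mathcal L-\omega$. Set
$$a(\zeta)=\theta_1(U)\,\theta_2(\mathsf q(\zeta')).$$
Here $\theta_1\in C_0^\infty((0,\infty);[0,1])$, and $\theta_2$ is smooth, non-increasing, equal to 1 near 0 and to 0 near infinity. Then
$$\big((\mathcal L-\omega)\zeta\big)\cdot\nabla a\ge0.\tag{7.3}$$

Let $z^\ddagger=(x^\ddagger,0)$, $\ell(t)=\sqrt T\,e^{\omega t}$, $a_t(z)=a((z-z^\ddagger)/\ell(t))$, and
$$\psi(t)=e^{-itP/h}I\varphi,\qquad\mathsf m(t)=\langle\psi(t),J_0{\rm Op}_h(a_t)J_0^*\psi(t)\rangle .$$
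We consider the times $t\ge0$ for which $\ell(t)\le\ell_0$.

After dilation by $\ell$, the operator ${\rm Op}_h(a_t)$ becomes ${\rm Op}_{h/\ell^2}(a)$. The symbol of $\ell^{-2}(\hat p-E^\ddagger)$ becomes $p_0$ plus a potential that vanishes to third order at 0, and whose derivatives of order at least 3 are $O(\ell)$. Consequently,
$$\partial_t{\rm Op}_h(a_t)+\tfrac ih[\hat p,{\rm Op}_h(a_t)]$$
becomes the quantization of the left-hand side of (7.3), up to $O(\ell)$. By the sharp Gårding inequality, it is bounded below by $-C(\ell+h/\ell^2)$. Using Lemma 5.1 and integrating, we obtain for $t\ge t_0\ge0$
$$\mathsf m(t)\ge\mathsf m(t_0)-C\big(\ell(t)+\hbar e^{-2\omega t_0}+h(1+t)\big).\tag{7.4}$$

*Step 2: the initial value.* Fix $\delta>0$. In case 2, take $t_0=0$ and choose $a$ with $a(\zeta)=1$. Then $\mathsf m(0)\to1$ and $\hbar\to0$.

In case 1, choose $\theta_1$ such that $\langle\varphi,\theta_1(\hat U)\varphi\rangle>1-\delta$. For fixed $t_0$, (7.1) and the exact Egorov theorem for $K_0$ give
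$$\mathsf m(t_0)\to\big\langle\varphi,{\rm Op}_b\big(a\circ e^{t_0(\mathcal L-\omega)}\big)\varphi\big\rangle .$$
As $t_0\to\infty$, these symbols remain bounded with all their derivatives and tend locally uniformly to $\theta_1(U)$. So the right-hand side tends to $\langle\varphi,\theta_1(\hat U)\varphi\rangle$. We fix $t_0$ large.

In both cases, we have arranged that
$$\liminf\big(\mathsf m(t_0)-C\hbar e^{-2\omega t_0}\big)\ge1-\delta .$$

Let $t_T=(2\omega)^{-1}\ln(1/T)$, so that $\ell(t_T+\tau)=e^{\omega\tau}$ and $ht_T\to0$. Along a subsequence, let $\mu_\tau$ be the band measure of $\psi(t_T+\tau)$. For all sufficiently negative $\tau$, (7.4) gives
$$\mu_\tau(Y_\tau)\ge1-\delta-Ce^{\omega\tau},\qquad Y_\tau=z^\ddagger+e^{\omega\tau}\,{\rm supp}\,a.\tag{7.5}$$

*Step 3: identification of the trajectory.* If $z(\tau)$ is a classical trajectory near $z^\ddagger$, then $\tilde\zeta=e^{-\omega\tau}(z-z^\ddagger)$ solves
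$$\frac{d\tilde\zeta}{d\tau}=(\mathcal L-\omega)\tilde\zeta+O(e^{\omega\tau}|\tilde\zeta|^2).$$
The semigroup generated by $\mathcal L-\omega$ is bounded and preserves $U$. By Duhamel's formula, there is a fixed, sufficiently negative $\tau_1$ with the following property. If $\tau\le\tau_1$ and $z(\tau)\in Y_\tau$, then $|\tilde\zeta|\le C$ and $U(\tilde\zeta)\ge c$ on $[\tau,\tau_1]$.

Let $\Gamma$ be the intersection, over $\tau'\le\tau_1$, of the closures of the sets $\bigcup_{\tau\le\tau'}\Phi_{\tau_1-\tau}Y_\tau$. By (5.2) and (7.5), $\mu_{\tau_1}(\Gamma)\ge1-\delta$. The trajectory through a point of $\Gamma$ at time $\tau_1$ satisfies
$$|z(\tau)-z^\ddagger|\le Ce^{\omega\tau},\qquad U(z(\tau)-z^\ddagger)\ge ce^{\omega\tau}\qquad\text{for all }\tau\le\tau_1 .$$
By the unstable manifold theorem, $\Gamma$ lies in a compact arc of $\gamma_+$.

By (7.1) or (7.2), replacing $I\varphi$ by $\mathbf 1(P\le E_0)I\varphi$ changes it by $o(1)$. Proposition 6.1, applied to $\psi(t_T+\tau_1)$, gives $\liminf\|\Pi_\alpha^+I\varphi\|\ge1-2\sqrt\delta$. Since $\delta$ and the initial subsequence are arbitrary, the proof is complete. ∎

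## Chapter 8. Proof of Theorems 2.1 and 2.2

We consider the positive measures
$$d\mathfrak n=\hbar^{n-1}T^{d/2}\,N(E^\ddagger+T\epsilon)\,\mathbf 1_{\{E^\ddagger+T\epsilon\le E_0\}}\,d\epsilon .$$
We apply (4.6) with $\chi=\chi_0(s/\sqrt T)$, so that $\nabla\chi\cdot hD_x=\chi_0'\,\nabla s\cdot\hbar D_q$. The Cauchy–Schwarz inequality and Proposition 4.1 give
$$\mathfrak n((-\infty,\epsilon])\le C(1+\epsilon_+)^{n+2}e^{-(1+\delta_0)\epsilon_-}.\tag{8.1}$$

The limiting densities will be
$$n_b(\epsilon)=\frac{|\mathcal O|\,b^{n'}}{(2\pi)^d}\sum_\nu\int_{\mathbb R^d}\mathcal T\Big(\frac{\epsilon-be_\nu-|\eta|^2/2}b\Big)\,d\eta\qquad(b>0),$$
$$n_0(\epsilon)=\frac{|\mathcal O|}{(2\pi)^d}\,{\rm vol}\Big\{(\nu,\eta)\in\mathbb R_+^{n'}\times\mathbb R^d;\ \sum\omega_j\nu_j+|\eta|^2/2\le\epsilon\Big\}.$$

**Proposition 8.1.** *Let $g\in C_0^\infty(\mathbb R)$ be real. Under (H1)–(H3), $\int g^2\,d\mathfrak n\to\int g^2n_b\,d\epsilon$. Under (H1) and (H2) only, if $b=0$, then $\limsup\int g^2\,d\mathfrak n\le\int g^2n_0\,d\epsilon$.*

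*Proof –* *Step 1: localization at one point of the orbit.* By (4.6),
$$\int g^2\,d\mathfrak n=2\pi\mathcal Z^{-1}\int_X\mathfrak j\,dx,$$
where, for an orthonormal basis $(\phi_k)$,
$$\mathfrak j(x)={\rm Re}\sum_k\big\langle g(K)\Pi^+\phi_k(x),\ \chi_0'\,\nabla s\cdot\hbar D_q\,g(K)\phi_k(x)\big\rangle .$$
Both $\mathfrak j$ and $\mathfrak e=\mathfrak e_{g(K)}$ are rotation invariant, and $|\mathfrak j|\le C(1+r^2/T)^{-1/2}\mathfrak e$.

Let $\beta_1(r)$ be a cutoff to a small fixed tubular neighborhood of $\mathcal O$. By Proposition 4.1, replacing $\mathfrak j$ by $\beta_1\mathfrak j$ changes $\int g^2\,d\mathfrak n$ by $O(\sqrt T)$. Each orbit can now be treated separately, so we assume that $\mathcal O$ is a single orbit.

Let ${\rm pr}$ be the nearest point projection onto $\mathcal O$. Choose $\tau\in C_0^\infty(X)$, non-negative, with integral 1 over $T_{x^\ddagger}\mathcal O$, and set
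$$\rho(x)=c_T\,\beta_1(r)\,\tau\big(({\rm pr}\,x-x^\ddagger)/\sqrt T\big).$$
Since ${\rm pr}$ commutes with rotations, we can choose $c_T\to1$ so that the average of $\rho$ over the rotation group is $T^{d/2}\beta_1/|\mathcal O|$. With $\mathbf a=\rho\,\chi_0'\nabla s$, we obtain
$$\int g^2\,d\mathfrak n=2\pi|\mathcal O|\,\hbar^n\,{\rm Re}\,{\rm Tr}\big(\Pi^+g(K)\,\mathbf a\cdot\hbar D_q\,g(K)\big)+o(1).\tag{8.2}$$

Let $\tilde\rho$ be a product of slightly larger cutoffs in the three variables $r$, $({\rm pr}\,x-x^\ddagger)/\sqrt T$ and $s/\sqrt T$. We take it equal to 1 on ${\rm supp}\,\mathbf a$ and supported in $B'\cap\{|s|\le2\sqrt T\}$. Averaging over rotations again, Proposition 4.1 gives
$$\int_{{\rm supp}\,\tilde\rho}\mathfrak e\,dx\le C\hbar^{-n}.\tag{8.3}$$
As functions of $q$, both $\mathbf a$ and $\tilde\rho$ are bounded with their derivatives. They converge in $C^\infty_{\rm loc}$ to $\tau(q_\parallel)\chi_0'(q_1)\nabla s(x^\ddagger)$ and to a cutoff $\tilde\rho_0(q_1,q_\parallel)$.

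*Step 2: expansion in coherent states.* The trace in (8.2) is ${\rm Tr}(F_1F_2^*)$, where
$$F_1=\Pi^+g(K)\tilde\rho,\qquad F_2=g(K)\,\hbar D_q\cdot\mathbf a .$$
By (8.3), $\|F_j\|_{\rm HS}^2\le C\hbar^{-n}$. On $B'$ we have $Q-\lambda\ge c(1-II^*)$. So (8.3) also gives $\|F_1(1-II^*)\|^2_{\rm HS}\le CT\hbar^{-n}$. Therefore
$$\hbar^n\,{\rm Re}\,{\rm Tr}(F_1F_2^*)=(2\pi)^{-n}\,{\rm Re}\int\langle F_1I\varphi_\zeta,F_2I\varphi_\zeta\rangle\,d\zeta+O(\sqrt T).\tag{8.4}$$

To control large $\zeta$, we use the identity
$$(2\pi\hbar)^{-n}\int|\zeta|^2\,|\varphi_\zeta\rangle\langle\varphi_\zeta|\,d\zeta=|q|^2+|\hbar D_q|^2+n\hbar .$$
On ${\rm supp}\,\tilde\rho$ we have $|q|^2\le C(1+r^2/T)$. Hence, by (8.3),
$$\int|\zeta|^2\|F_1I\varphi_\zeta\|^2\,d\zeta\le C .$$
The region $|\zeta|\ge L$ thus contributes $O(1/L)$ to (8.4). On bounded sets the integrand is uniformly bounded. So it suffices to find its pointwise limit.

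*Step 3: the limit.* Suppose $b>0$. By (7.1) and Proposition 7.1, the integrand tends to
$$\big\langle\Pi_{\rm mod}\,g(K_0)\tilde\rho_0\varphi_\zeta,\ g(K_0)\,bD_{q_1}\tau\chi_0'\varphi_\zeta\big\rangle .$$
By Fatou's lemma, $g(K_0)\tilde\rho_0$ and $g(K_0)\,bD_{q_1}\tau\chi_0'$ are Hilbert–Schmidt. Hence (8.2) tends to
$$2\pi|\mathcal O|\,b^n\,{\rm Re}\,{\rm Tr}\big(\Pi_{\rm mod}\,g(K_0)\,\tau(q_\parallel)\chi_0'(q_1)\,bD_{q_1}\,g(K_0)\big).\tag{8.5}$$

Suppose $b=0$. By (7.2), the integrand equals
$$g(p_0)^2\,\tau(q_\parallel)\chi_0'(q_1)\,\eta_1\,\|\Pi^+I\varphi_\zeta\|^2+o(1).$$
By Proposition 7.1, (8.2) then tends to
$$(2\pi)^{1-n}|\mathcal O|\int g(p_0)^2\,\tau(q_\parallel)\chi_0'(q_1)\,\eta_1\mathbf 1_{\{U>0\}}\,d\zeta.\tag{8.6}$$
By Lemma A.1, (8.5) and (8.6) equal $\int g^2n_b\,d\epsilon$.

Without (H3), we bound $\eta_1\|\Pi^+I\varphi_\zeta\|^2$ by $(\eta_1)_+$. This bounds the upper limit by (8.6) with $\{U>0\}$ replaced by $\{\eta_1>0\}$. The measure $\mathfrak n$ does not depend on $\chi_0$. We let the support of $\chi_0'$ shrink to $\{0\}$, where the two conditions coincide, and obtain the last assertion. ∎

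*Proof of Theorem 2.1 –* By definition,
$$\frac{\mathcal R}{\mathcal R_{\rm Ey}}=\frac1{\Lambda(\hbar)}\int e^{-\epsilon}\,d\mathfrak n,\qquad\Lambda(b)=\frac{|\mathcal O|}{(2\pi)^{d/2}}\,\frac{b\omega/2}{\sin(b\omega/2)}\prod_j\frac b{2\sinh(b\omega_j/2)}.$$
The function $\Lambda$ extends to a continuous positive function on $[0,b_0]$. So (8.1) gives $\mathcal R\le C\mathcal R_{\rm Ey}$. It also shows that the contribution of $|\epsilon|\ge L$ to the integral tends to 0 as $L\to\infty$, uniformly in $h$ and $T$.

Under (H3), Proposition 8.1 and Lemma A.1 then give
$$\int e^{-\epsilon}\,d\mathfrak n\to\int e^{-\epsilon}n_b\,d\epsilon=\Lambda(b).$$
Every sequence with $T\to0$ and $h\le b_0T$ has a subsequence along which $\hbar$ converges. This proves part 1. The rest of part 2 follows in the same way from the last assertion of Proposition 8.1. ∎

*Proof of Theorem 2.2 –* Apply Proposition 8.1 with $T=h/b_0$, and rescale $\epsilon$ by $b_0$ and $\eta$ by $\sqrt{b_0}$. ∎

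## Chapter 9. Proof of Theorem 2.3

Under (H4) we have $\mathcal G=\{\lambda<E_1\}$, and the flow $\Phi_t$ is complete on $\{p<E_1\}$.

**Lemma 9.1.** *Let $E_0<E_1$ and $\alpha\in\mathcal A$. There is $C$ with the following property for $R$ large. If a trajectory of energy at most $E_0$ satisfies $|x^\alpha|\le R_0$, $|x_\alpha|\ge R$ and $\frac d{dt}|x_\alpha|\ge CR^{-1/2}$ at some time, then it escapes in the arrangement $\alpha$.*

*Proof –* We first show that
$$|\nabla_{x_\alpha}\lambda(x)|\le C_2|x_\alpha|^{-2}\tag{9.1}$$
when $\lambda(x)\le E_0$, $|x^\alpha|\le R_0$ and $|x|$ is large.

Let $e$ make an angle at most $\pi/4$ with the axis joining the two fragments. Move the nuclei, and the electrons of $u(x)$, by the flow of Chapter 6. The fragments are translated rigidly, with relative velocity $2e$. By the variational principle, the derivative of $\lambda$ in this direction equals the derivative of the energy of the transported state.

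Up to sign, this derivative is the expectation in $u(x)$ of $\mathcal DA$, whose nuclear kinetic terms vanish here. It is $O(|x|^{-2})$ by Lemma 3.2 for $Q(x)$ and by (6.5), with $\ell$ a small multiple of $|x|$. Varying $e$ gives (9.1).

Hence $\varrho=|x_\alpha|$ satisfies $\ddot\varrho\ge-C_2\varrho^{-2}$. So $\dot\varrho^2/2-C_2/\varrho$ does not decrease while $\dot\varrho>0$. With $C=2\sqrt{C_2}$, it follows that $\dot\varrho$ stays above a positive constant. By (H1) the trajectory remains in $\{|x^\alpha|\le R_0\}$, and by (9.1) $\ddot x_\alpha$ is integrable. ∎

Let $g\in C_0^\infty((-\infty,E_0))$ be real. We prove that
$$(2\pi h)^{n-1}\int g^2N\,dE\to\int_{\mathcal P}g(p)^2\,\xi\cdot\nabla\chi\,dx\,d\xi.\tag{9.2}$$
This implies the theorem. Indeed, $E_0<E_1$ is arbitrary, the measures $N\,dE$ are positive with supports uniformly bounded below, and the limit measure has no atoms.

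*Step 1: reduction to the ground level.* Fix $E_2\in(E_0,E_1)$, and a smooth compactly supported function $\tilde\chi$ of $s$, equal to 1 on $[-1,1]$. Choose $\beta=\sum\beta_k^2$, a finite sum with each $\beta_k$ smooth and supported in a small ball of $\mathcal G$, such that $\beta=1$ on the compact set $\{\lambda\le E_2\}\cap{\rm supp}\,\tilde\chi$. Let $\Pi_{\rm el}(x)$ be the projection onto $u(x)$, and set
$$F=\tilde\chi\,(1-\beta\,\Pi_{\rm el}),\qquad G=\mathbf 1(P\le E_0).$$

By (H4), $F(P-E_2)F\ge0$. By Chapter 5 and (4.5), $\|[P,F]G\|_{\rm HS}\le Ch^{1-n/2}$. Since $(P-E_0)G\le0$, we obtain
$$(E_2-E_0)\|FG\|_{\rm HS}^2\le{\rm Re}\,\langle FG,[P,F]G\rangle_{\rm HS}.$$
Thus $\|FG\|_{\rm HS}\le Ch^{1-n/2}$. We may therefore insert $\beta\,\Pi_{\rm el}$ to the left of $\nabla\chi$ in the trace (4.6), with an error $O(h^{1-n})$.

We expand each of the resulting terms in coherent states, as in (8.4), now with parameter $h$. Large values of $z=(x,\xi)$ are controlled by (4.5) and the compact support of $\beta_k$. Let $\psi_z$ be the product of $u$ and the coherent state at $z$, truncated near its center. By (5.1), $g(P)\psi_z-g(p(z))\psi_z\to0$. Hence
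$$(2\pi h)^{n-1}\int g^2N\,dE=\int g(p)^2\,\xi\cdot\nabla\chi\ \varpi_h\,dz+o(1),\qquad\varpi_h(z)=\|\Pi^+\psi_z\|^2.\tag{9.3}$$

*Step 2: the weak limit.* Let $\varpi$ be any weak-$*$ limit of $\varpi_h$ in $L^\infty(\{p<E_0\})$. If the trajectory of $z$ escapes, then $\varpi_h(z)\to\mathbf 1_{\mathcal P}(z)$, by Proposition 6.1 with $\Gamma=\{z\}$ and $\delta=0$.

Moreover, $\varpi$ is invariant under the flow. Indeed, $\Pi^+$ commutes with $P$, so ${\rm Tr}(\Pi^+[P,J{\rm Op}_h(a)J^*])=0$ for $a\in C_0^\infty(\{p<E_0\})$ supported over a small ball. The Weyl and anti-Wick quantizations of such a symbol differ by $O(h^{1-n})$ in trace norm. So Lemma 5.1 gives $\int\varpi\,\{p,a\}\,dz=0$.

*Step 3: non-escaping trajectories carry no flux.* Let $\mathcal N$ be the set of points of $\{p<E_0\}$ whose trajectory does not escape. Let $\mathbf L$ be the total angular momentum, and let $L_0$ bound $|\mathbf L|$ on the compact support of $g(p)\nabla\chi$. The function
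$$\varpi_1=g(p)^2\,\varpi\,\mathbf 1_{\mathcal N}\,\mathbf 1_{\{|\mathbf L|\le L_0\}}$$
is bounded, non-negative and invariant.

Let $\theta$ be smooth and decrease from 1 to 0 on $[1,2]$. For $R$ large, define $\theta_R$ on $\{\lambda\le E_1\}$ as $\theta(|x_\alpha|/R)$ on $\{|x^\alpha|\le R_0\}$. By invariance, $\int\varpi_1\{p,\chi\theta_R\}\,dz=0$. With Lemma 9.1, this gives
$$\int\varpi_1\,\xi\cdot\nabla\chi\,dz=-\int\varpi_1\chi\{p,\theta_R\}\,dz\le CR^{-3/2}\sum_\alpha{\rm vol}(\mathcal W_\alpha),$$
where
$$\mathcal W_\alpha=\{R\le|x_\alpha|\le2R,\ |x^\alpha|\le R_0,\ p\le E_0,\ |\mathbf L|\le L_0\}.$$

On $\mathcal W_\alpha$, both $x^\alpha$ and $\xi$ are bounded, and hence so is $x_\alpha\wedge\xi_\alpha$. The two components of $\xi_\alpha$ orthogonal to $x_\alpha$ are thus $O(1/R)$, and ${\rm vol}(\mathcal W_\alpha)=O(R)$. Letting $R\to\infty$, we get $\int\varpi_1\,\xi\cdot\nabla\chi\,dz\le0$. The same argument with $1-\chi$ gives the opposite inequality.

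So $\mathcal N$ does not contribute to the limit of (9.3). This proves (9.2). ∎

## Appendix A. The Quadratic Model

**Lemma A.1.** *The expressions (8.5), for $b>0$, and (8.6), for $b=0$, equal $\int g^2n_b\,d\epsilon$. Moreover, $\int e^{-\epsilon}n_b\,d\epsilon=\Lambda(b)$ for $0\le b<2\pi/\omega$.*

*Proof –* Let $b>0$ and $K_1=\frac12(b^2D_{q_1}^2-\omega^2q_1^2)$. The operators
$$\mathsf u=(bD_{q_1}+\omega q_1)/\sqrt{2\omega},\qquad\mathsf v=(bD_{q_1}-\omega q_1)/\sqrt{2\omega}$$
satisfy $[\mathsf u,\mathsf v]=ib$ and $K_1=\frac\omega2(\mathsf u\mathsf v+\mathsf v\mathsf u)$. In the Heisenberg picture, $q_1(t)=(e^{\omega t}\mathsf u-e^{-\omega t}\mathsf v)/\sqrt{2\omega}$. Hence $\chi_0(q_1(t))$ tends strongly to $\mathbf 1(\mathsf u>0)$ as $t\to+\infty$, and to $\mathbf 1(\mathsf v<0)$ as $t\to-\infty$.

In the spectral representation of $\mathsf u$, the generalized eigenfunction of energy $\epsilon$ supported in $\{\mathsf u>0\}$ is $\mathsf u_+^{-1/2+i\epsilon/(b\omega)}$. Its Fourier transform is a multiple of $(i\mathsf v)^{-1/2-i\epsilon/(b\omega)}$. The squared moduli on the two half-lines are in the ratio $e^{2\pi\epsilon/(b\omega)}$. So the reaction probability of $K_1$ is $\mathcal T(\epsilon/b)$, which is Kemble's formula [Kem].

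The operator $K_0$ is the direct sum over $\nu$, and the direct integral over the tangential momentum $\eta\in\mathbb R^d$, of the operators $K_1+be_\nu+|\eta|^2/2$. Since $\int\tau\,dq_\parallel=1$, the trace in (8.5) is obtained by applying $(2\pi b)^{-d}\sum_\nu\int d\eta$ to the corresponding one-dimensional traces. By the proof of Proposition 4.2, their real parts are
$$\frac1{2\pi b}\int g\big(\epsilon+be_\nu+|\eta|^2/2\big)^2\,\mathcal T(\epsilon/b)\,d\epsilon .$$
This gives the value of (8.5).

For (8.6), observe that for every $q_1$ and every $F\in C_0(\mathbb R)$,
$$\int_{-\omega q_1}^\infty F\big(\tfrac12\eta_1^2-\tfrac12\omega^2q_1^2\big)\,\eta_1\,d\eta_1=\int_0^\infty F(\epsilon)\,d\epsilon .$$
We then use $\int\chi_0'=1$ and pass to action-angle coordinates in the vibrational variables.

The last assertion follows from the Gaussian integral in $\eta$ and the formulas
$$\sum_\nu e^{-be_\nu}=\prod_j\frac1{2\sinh(b\omega_j/2)},\qquad\int e^{-\epsilon}\,\mathcal T(\epsilon/b)\,d\epsilon=\frac{b\omega/2}{\sin(b\omega/2)},$$
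or from their classical limits when $b=0$. ∎
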